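\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of Constant-$\beta$ Plurality in Spatial Voting Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a finite multiset of voters in a metric space $(X,d)$. A point $p\in X$ is a $\beta$-plurality point if, against any $q\in X$, at least half of the voters $v$ satisfy $\beta\cdot d(p,v)\le d(q,v)$. Filtser and Filtser proved that such a point always exists with $\beta\approx0.557$ in Euclidean space of any dimension, and with $\beta=\sqrt2-1$ in an arbitrary metric space.

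We derive both theorems, with better constants, from one elementary lemma. In Euclidean space the constant becomes $\frac1{\sqrt2}\approx0.707$. In general metric spaces it becomes $\frac12$, the optimal value recently obtained by Cookson, Deltl, and Oh. The complete argument takes about a page.
\end{abstract}

\section{Introduction}
In spatial voting, both the voters and the possible decisions are points of a metric space $(X,d)$, and each voter wants the decision to be near her. One would like a decision that no majority wishes to replace. On the line a median will do, but three voters at the corners of a triangle in the plane may already leave us with no such decision.

Aronov, de Berg, Gudmundsson, and Horton \cite{ABGH21} therefore gave the proposed decision $p$ an advantage: distances to $p$ are multiplied by some $\beta\in(0,1]$ before the vote. If $p$ then keeps half of the voters against every challenger, it is called a \emph{$\beta$-plurality point}. Write $\beta^*_{(X,d)}$ for the supremum of those $\beta$ for which every finite multiset of voters in $X$ has such a point. Aronov et al.\ proved that $\frac1{\sqrt m}\le\beta^*_{(\R^m,\|\cdot\|_2)}\le\frac{\sqrt3}2$ for $m\ge2$, and that the upper bound is the true value in the plane.

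Filtser and Filtser \cite{FF24} showed that the advantage need not grow with the dimension:
\begin{equation}\label{eq:FF}
\beta^*_{(\R^m,\|\cdot\|_2)}\ \ge\ \frac12\sqrt{\frac12+\sqrt3-\frac12\sqrt{4\sqrt3-3}}\ \approx\ 0.557\qquad\text{for every } m.
\end{equation}
They also proved that $\beta^*_{(X,d)}\ge\sqrt2-1$ in every metric space, and that the value for a circle with the arc metric is $\frac12$. Their proof of \eqref{eq:FF} starts at the center of a smallest ball holding half of the voters. If this point is defeated, it is moved toward the challenger by a carefully chosen amount. The analysis of the new point uses Apollonius balls, a planar case analysis, and several inequalities checked by computer algebra. We know of no other proof of \eqref{eq:FF} in the literature.

\paragraph{Our contribution.}
We give a short, self-contained proof of both lower bounds of \cite{FF24}. Assign radii to the voters so that any two radii add up to at least the distance between their owners, and make the sum of the radii as small as possible. Then no point lies strictly inside more than half of the resulting balls (Lemma~\ref{lem:radii}). This handles all challengers at once, and it only remains to find a point that lies in all the balls after they are enlarged. In any metric space a factor of $2$ suffices, by the choice of the smallest ball (Theorem~\ref{thm:metric}). In Euclidean space a factor of $\sqrt2$ suffices, by the law of cosines (Theorem~\ref{thm:euclid}).

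The proof of \eqref{eq:FF} thus consists of Lemma~\ref{lem:radii} and Theorem~\ref{thm:euclid} alone. A closing remark keeps track of the dimension, and so also recovers the tight planar bound of \cite{ABGH21}. Table~\ref{tbl} compares the constants.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Space} & \textbf{Earlier lower bound} & \textbf{Proved here} & \textbf{Upper bound}\\
\hline\hline
General metric & $\sqrt2-1$ \cite{FF24}, $1/2$ \cite{CDO26} & $1/2$ (Theorem~\ref{thm:metric}) & $1/2$ \cite{FF24}\\
\hline
$\R^m$, all $m\ge2$ & $0.557$ \cite{FF24} & $1/\sqrt2$ (Theorem~\ref{thm:euclid}) & $\sqrt3/2$ \cite{ABGH21}\\
\hline
$\R^3$ & $1/\sqrt3$ \cite{ABGH21} & $\sqrt{2/3}$ (Remark 1) & $\sqrt3/2$ \cite{ABGH21}\\
\hline
$\R^2$ & $\sqrt3/2$ \cite{ABGH21} & $\sqrt3/2$ (Remark 1) & $\sqrt3/2$ \cite{ABGH21}\\
\hline
\end{tabular}
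\caption{Bounds on $\beta^*$. The first row refers to the worst metric space.}\label{tbl}
\end{table}

\paragraph{Related work.}
Kellerhals and Peters \cite{KP25} identified $\beta$-plurality with the one-center case of proportionally fair clustering under the Droop quota. The work closest to ours is that of Cookson, Deltl, and Oh \cite{CDO26}, whose theorem for any number of centers implies $\beta^*_{(X,d)}\ge\frac12$. They use Scarf's theorem to obtain a fractional clustering. For one center and finitely many candidates, it yields radii with the two properties in Lemma~\ref{lem:radii}, and they too select the voter of smallest radius. They also report that a simple linear programming proof for one center, produced by ChatGPT, preceded their general result. That proof is not given in their paper, and it may well coincide with our Section~\ref{sec:metric}. We therefore claim no priority for Theorem~\ref{thm:metric}, or for approaching it through a linear program. Their paper does not treat the Euclidean bound.

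The ingredients we use are classical. Our linear program is the dual of maximum-weight fractional perfect matching, and its optimal solutions are points of the tight span of the voters \cite{Isb64}. Shifting variables by $\pm\varepsilon$ is a standard device for programs of vertex cover type (see, e.g., \cite{NT75}). That pairwise intersecting Euclidean balls have a common point after enlargement by $\sqrt2$ is a known variant of Jung's theorem. See Gr\"unbaum \cite{Gru59} on expansion constants, and Milentijevi\'c and Schmid \cite{MS26} for a recent generalization. We prove it in full, by the usual method of minimizing a maximum of quadratic functions, which was applied to matchings in \cite{PPV21}. What we add is the observation that these ingredients together give \eqref{eq:FF}, with a better constant and almost no calculation.

\section{General Metric Spaces}\label{sec:metric}
Throughout, $V$ is a multiset of $n\ge1$ voters in $(X,d)$, and voters sharing a location are regarded as distinct. We use the definition of \cite{FF24}.

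\begin{definition}
A point $p\in X$ is a \emph{$\beta$-plurality point} for $V$ if, for each $q\in X$, the inequality $\beta\cdot d(p,v)\le d(q,v)$ holds for at least $\frac n2$ voters $v$.
\end{definition}

The next lemma is the only place where votes are counted.

\begin{lemma}\label{lem:radii}
There are radii $r_v\ge0$, one for each voter $v\in V$, such that
\begin{enumerate}
\item[(a)] $d(u,v)\le r_u+r_v$ for all $u,v\in V$;
\item[(b)] for each $q\in X$, at least $\frac n2$ voters $v$ satisfy $r_v\le d(q,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among all real vectors $(r_v)_{v\in V}$ satisfying (a), take one of minimum sum. It exists because (a) defines a nonempty closed set of vectors, all of them nonnegative (take $u=v$).

Fix $q\in X$, and let $S=\{v\in V\mid d(q,v)<r_v\}$. Choose $\varepsilon>0$ such that $d(q,v)\le r_v-\varepsilon$ for all $v\in S$. Decrease the radii of the voters in $S$ by $\varepsilon$, and increase all other radii by $\varepsilon$. The new radii still satisfy (a). Indeed, if $u,v\in S$ (possibly $u=v$), then
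\[
d(u,v)\le d(q,u)+d(q,v)\le(r_u-\varepsilon)+(r_v-\varepsilon),
\]
and for any other pair the sum of the two radii has not decreased. The total has changed by $\varepsilon(n-2|S|)$, so minimality gives $|S|\le\frac n2$, which is (b).
\end{proof}

From now on we fix these radii. By (b), a point $p\in X$ is a $\beta$-plurality point whenever
\begin{equation}\label{eq:goal}
\beta\cdot d(p,v)\le r_v\qquad\text{for all } v\in V.
\end{equation}

\begin{theorem}[see also \cite{CDO26}]\label{thm:metric}
In any metric space, some voter is a $\frac12$-plurality point. In particular, $\beta^*_{(X,d)}\ge\frac12>\sqrt2-1$.
\end{theorem}

\begin{proof}
Let $p$ be a voter of smallest radius. By (a), $d(p,v)\le r_p+r_v\le2r_v$ for all $v\in V$, which is \eqref{eq:goal} with $\beta=\frac12$.
\end{proof}

\section{Euclidean Space}
In $\R^m$ we keep the same radii, but no longer insist that $p$ be a voter. We write $\|\cdot\|$ for the Euclidean norm.

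\begin{theorem}\label{thm:euclid}
For every $m$, every finite multiset of voters in $\R^m$ has a $\frac1{\sqrt2}$-plurality point. In particular, $\beta^*_{(\R^m,\|\cdot\|_2)}\ge\frac1{\sqrt2}$, and \eqref{eq:FF} holds.
\end{theorem}

\begin{proof}
The function
\[
f(x)=\max_{v\in V}\left(\|x-v\|^2-2r_v^2\right)
\]
is continuous and tends to infinity with $\|x\|$, so it attains its minimum at some point $p$. By \eqref{eq:goal}, it suffices to show that $f(p)\le0$. Translate so that $p=0$, and call a voter $v$ \emph{tight} if $\|v\|^2-2r_v^2=f(0)$.

Fix a tight voter $u$. Some tight voter $v$ (possibly $u$ itself) satisfies $\langle u,v\rangle\le0$. Otherwise, for small $t>0$, every tight $v$ would have
\[
\|tu-v\|^2=\|v\|^2-2t\langle u,v\rangle+t^2\|u\|^2<\|v\|^2,
\]
while the terms of the other voters would stay below $f(0)$ by continuity, giving $f(tu)<f(0)$.

For this pair, $\|u\|^2+\|v\|^2\le\|u-v\|^2$. Since $2r_u^2+2r_v^2\ge(r_u+r_v)^2$, property (a) gives
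\[
2f(0)=\|u\|^2+\|v\|^2-2r_u^2-2r_v^2\ \le\ \|u-v\|^2-(r_u+r_v)^2\ \le\ 0.\qedhere
\]
\end{proof}

\noindent\textbf{Remark 1.}
In a fixed dimension the right angle in this proof can be widened, as in Jung's theorem, which gives
\[
\beta^*_{(\R^m,\|\cdot\|_2)}\ge\sqrt{\frac{m+1}{2m}}\,.
\]
If some $r_u$ is $0$, then by (a) the point $p=u$ satisfies \eqref{eq:goal} with $\beta=1$. Otherwise, let $\lambda$ be the minimum over $x$ of $\max_v\|x-v\|/r_v$, and translate so that it is attained at $0$. By \eqref{eq:goal} we need $\lambda^2\le\frac{2m}{m+1}$, so we may assume $\lambda>0$.

The origin lies in the convex hull of the voters with $\|v\|=\lambda r_v$, since otherwise a small step toward the nearest point of that hull would bring us closer to all of them. By Carath\'eodory's theorem it lies in the convex hull of at most $m+1$ of them. Hence their unit vectors $e_v=v/\|v\|$ satisfy a relation $\sum a_ve_v=0$ with at most $m+1$ terms and all $a_v>0$. Let $a_u$ be the largest coefficient. The at most $m$ numbers $a_v\langle e_u,e_v\rangle$ with $v\ne u$ add up to $-a_u$, so $\langle e_u,e_v\rangle\le-\frac1m$ for some $v$. Therefore
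\[
(r_u+r_v)^2\ \ge\ \|u-v\|^2\ \ge\ \lambda^2\Big(r_u^2+r_v^2+\frac2m\,r_ur_v\Big)\ \ge\ \lambda^2\cdot\frac{m+1}{2m}\,(r_u+r_v)^2,
\]
where the last two expressions differ by $\lambda^2\frac{m-1}{2m}(r_u-r_v)^2$. Dividing by $(r_u+r_v)^2$ proves the bound.

\section{Conclusion}
Lemma~\ref{lem:radii} reduces the search for a $\beta$-plurality point to the search for a common point of $n$ enlarged balls. The resulting constant is optimal for general metric spaces and for the plane. Filtser and Filtser conjecture that $\beta^*_{(\R^m,\|\cdot\|_2)}=\frac{\sqrt3}2$ for all $m\ge2$, and we do not settle this for $m\ge3$. Our radii cannot do so through \eqref{eq:goal}. For the vertices of a regular simplex with unit edges in $\R^m$, $m\ge2$, they all equal $\frac12$, while every point is at distance at least $\sqrt{m/(2m+2)}$ from some vertex. Thus Remark~1 is the limit of this criterion.

\end{document}
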